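# Open charm hadroproduction and the intrinsic charm transversity of the proton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that charmed-hadron hadroproduction admits a test of intrinsic charm (IC) that has no radiative background and whose signal can be calculated in QCD. The observable is the transfer of transverse spin from a proton to a $\Lambda_c$ baryon. At leading twist in the general-mass variable-flavor-number scheme, it measures the charm transversity and vanishes to all orders without IC. We derive the complete $x$ dependence of the charm and anticharm transversities at one loop in the heavy-quark expansion. They are of order $1/m_c$, whereas the intrinsic parts of the other charm distributions start at $1/m_c^2$. Their combined second moment is fixed by the twist-three matrix element $d_2$. We then estimate the asymmetry and compare it with a meson-cloud model.

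## 1 Introduction

In the general-mass variable-flavor-number scheme (GM-VFNS) [1], charm is an incoming parton, so that charmed-hadron production probes its parton distribution function (PDF). Kniehl, Kramer, Schienbein, and Spiesberger [2] used this to study the Brodsky-Hoyer-Peterson-Sakai (BHPS) [3], meson-cloud [4], and sea-like models of IC, as fitted in Ref. [5]. They found enhancements of up to 75% at $p_T=10$ GeV at RHIC. This test has two limitations: the radiative background must be subtracted, and the signal must be taken from a model.

Both limitations persist. The NNPDF evidence for IC [6] rests on a subtraction of radiative charm, and the CT18 analysis [7] finds no significant signal. The asymmetry $c-\bar c$ [8] is cleaner, but it is also generated perturbatively at three loops [9].

In QCD, IC is the part of a charm PDF that is suppressed by powers of the charm mass $m$ [10]. The expansion in $1/m$ has been carried out for the lowest moments [11–13]. The momentum fraction and helicity start at $1/m^2$, and the tensor charge at $1/m^3$ for massless light quarks. An $x$ dependence has been derived in two-dimensional QCD [14] but, to our knowledge, not in four dimensions.

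Here we remove both limitations by using transverse spin. Von Kuk, Michel, and Sun [15] observed that heavy-quark transversity receives no contribution from twist-two light-parton PDFs. Our main result is its first non-vanishing term, Eq. (5), and the resulting sum rule, Eq. (17).

In Sec. 2, we show that the spin transfer to $\Lambda_c$ is a null test of IC. In Sec. 3, we calculate the charm transversity. In Sec. 4, we obtain the sum rule and estimate the asymmetry. Section 5 contains our conclusions.

## 2 $\Lambda_c$ hadroproduction with a polarized proton

Consider prompt $p^\uparrow p\to\Lambda_c^\uparrow+X$, with both spins normal to the production plane, and define

$$
D_{TT}=\frac{d\sigma^{\uparrow\uparrow}-d\sigma^{\uparrow\downarrow}-d\sigma^{\downarrow\uparrow}+d\sigma^{\downarrow\downarrow}}{d\sigma^{\uparrow\uparrow}+d\sigma^{\uparrow\downarrow}+d\sigma^{\downarrow\uparrow}+d\sigma^{\downarrow\downarrow}}. \tag{1}
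$$

This observable is familiar from $\Lambda$ production [16], and the $\Lambda_c$ is expected to retain much of the charm spin [17]. The $\Lambda_c$ polarization with unpolarized beams was proposed as a model-dependent test of IC in Ref. [18].

We adopt the assumptions of Ref. [2]: leading-twist collinear factorization, massless $u,d,s$ quarks, and light-parton fragmentation functions (FFs) into charmed hadrons that vanish at the starting scale. *For purely radiative charm, one then has $D_{TT}=0$ to all orders in $\alpha_s$ and $m/p_T$.*

The proof uses the standard chirality argument [15,19]. The numerator of Eq. (1) involves a helicity flip of the polarized proton. A collinear gluon can only flip its helicity by two units, so the parton must be a quark or antiquark, entering through its transversity $h_1$.

The Dirac trace along a massless line with one transversity projector contains an odd number of $\gamma$ matrices. It vanishes unless the same line carries a second chiral-odd projector. This has three consequences.

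1. Evolution connects a transversity PDF or FF only to those of the same flavor. The light-quark transversity FFs therefore remain zero.
2. Light-quark transversity drops out of Eq. (1), since neither these FFs nor the unpolarized proton supply the second projector.
3. The leading-power matching of $h_1^c$ and $h_1^{\bar c}$ onto light partons vanishes at every order and matching scale. By the first point, they then vanish at all scales.

This proves the statement, for any gluon PDF, charm mass, and choice of scales.

With IC, the leading-order result at $p_T\gg m$ is [16]

$$
D_{TT}\,d\sigma=\sum_{b=g,q,\bar q}h_1^c\otimes f_b\otimes\big(\hat d\,d\hat\sigma_{cb\to cb}\big)\otimes H_1^{c\to\Lambda_c},\qquad \hat d=\frac{-2\hat s\hat u}{\hat s^2+\hat u^2}, \tag{2}
$$

where $H_1$ is the transversity FF and channels with two incoming charm partons are omitted.

Two effects lie outside our assumptions. The first is non-perturbative fragmentation of a light quark into $\Lambda_c$. It puts an anticharmed hadron into the same jet and can in principle be vetoed. The second is higher twist in the hard scattering. It needs a hadronic scale $\Lambda$ for the proton spin and a factor of order $m$ for the charm spin. By power counting it is $O(\Lambda m/p_T^2)$, while the signal will turn out to be $O(\Lambda/m)$.

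## 3 Intrinsic charm from the heavy-quark expansion

### 3.1 Result

We use $v^\pm=(v^0\pm v^3)/\sqrt2$ and transverse indices $j,l$. The proton has mass $M$, momentum $P^+=1$, $P_\perp=0$, and unit transverse spin $\mathbf S$. We put $\tilde{\mathbf S}=\hat{\mathbf z}\times\mathbf S$ and

$$
\pi^\mu=iD^\mu=p^\mu+a^\mu,\quad a^\mu=gA^\mu,\quad G^{\mu\nu}=-i[\pi^\mu,\pi^\nu],\quad \eta=\pi^+,\quad F^l=G^{+l}.
$$

For a test function $f$, the transversities are defined by the forward matrix element of $\Phi^l=-\bar c\,\sigma^{+l}f(\eta)\,c$:

$$
\langle\Phi^l\rangle=2\tilde S^l\int_0^1dx\,\big[f(x)h_1^c(x)-f(-x)h_1^{\bar c}(x)\big]. \tag{3}
$$

We need two twist-three correlators. With fields at $x^-=\lambda$ on the light ray and Wilson lines implied, they are

$$
\begin{aligned}
M\tilde S^l\,Q(y)&=\int\frac{d\lambda}{2\pi}\cos(y\lambda)\sum_{q=u,d,s}\langle\bar q(0)\gamma^+F^l(\lambda)q(0)\rangle,\\
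M\tilde S^l\,T(y_1,y_2)&=\int\frac{d\lambda_1d\lambda_2}{(2\pi)^2}e^{i(y_1\lambda_1+y_2\lambda_2)}\langle{\rm tr}\,F^l(0)F^j(\lambda_1)F^j(\lambda_2)\rangle .
\end{aligned} \tag{4}
$$

Both are known from the theory of single-spin asymmetries [20]. The first is an integral of the Efremov-Teryaev-Qiu-Sterman function, and the second combines the $f$- and $d$-type three-gluon correlators.

For $0<x<1$ and at the scale $\mu=m$, we find

$$
\boxed{\;h_1^c(x)=-\frac Mm\left[\frac{\alpha_s}{\pi}\int_x^1\frac{dy}{y^2}\,\phi(y)Q(y)+\int\frac{dy_1dy_2}{8\pi^2}\,\frac{R(y_1,y_2)-R(-y_2,-y_1)}{y_1y_2(y_1+y_2)}\,T(y_1,y_2)\right]\;} \tag{5}
$$

up to relative corrections of order $\alpha_s$ and $\Lambda^2/m^2$. Here

$$
\begin{gathered}
\phi(y)=\theta(y-x)\frac xy\Big(1-\frac xy\Big),\qquad \psi(y)=\theta(y-x)\Big(1-\frac xy\Big)^2,\\
R(y_1,y_2)=\frac{y_2-3y_1}{y}\phi(y)+\phi(y_1)-\phi(y_2)+\frac{y_1}{y_2}\big[\psi(y)-\psi(y_1)\big],
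\end{gathered} \tag{6}
$$

with $y=y_1+y_2$ in $R$. The anticharm transversity follows by replacing $T(y_1,y_2)$ with $-T(y_2,y_1)$.

### 3.2 Derivation

**Power counting.** Assign collinear twist 0 to $\eta$, 1 to $F^j$ and $\pi^j$, 2 to $G^{+-}$, $G^{jl}$, and $\pi^-$, and 3 to $G^{-j}$. By dimensional analysis and boost invariance, a light-field operator of twist $t$ enters a charm PDF with the factor $m^{2-t}$.

The substitution $c\to\gamma_5c$, $m\to-m$ shows that $h_1^c$ is odd in $m$, while the unpolarized and helicity PDFs are even. This argument was applied to local currents in Ref. [13]. We thus need $t=3$, and the next term has $t=5$. Total derivatives may be dropped in forward matrix elements.

**Dirac traces.** We integrate out charm in a background gluon field [21]. Let $\Delta=(\pi^2-m^2+i0)^{-1}$ and $\Sigma=\frac12\sigma^{\mu\nu}G_{\mu\nu}$. Only the mass term in the numerator of the propagator contributes, so that, per unit four-volume,

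$$
\Phi^l=im\,{\rm Tr}\big[\sigma^{+l}f(\eta)(\Delta^{-1}+\Sigma)^{-1}\big].
$$

We expand in $\Sigma$, using

$$
{\rm tr}(\sigma^{+l}\Sigma)=4F^l,\qquad {\rm tr}(\sigma^{+l}\Sigma\Sigma')=-4i\big(G^{l\rho}G'_\rho{}^{+}-G^{+\rho}G'_\rho{}^{l}\big).
$$

The twist-one part of $\Sigma$ is proportional to $\gamma^-\gamma^j$, and $(\gamma^-)^2=0$. Three or more insertions therefore do not contribute at twist three, and

$$
\begin{aligned}
\Phi^l={}&-4im\,{\rm Tr}\big[F^l\Delta f\Delta\big]\\
&+4m\,{\rm Tr}\big[\Delta f\Delta\,\big(F^l\Delta G^{+-}-G^{+-}\Delta F^l+G^{lj}\Delta F^j-F^j\Delta G^{lj}\big)\big].
\end{aligned} \tag{7}
$$

We call these terms $\Phi_{\rm I}$ and $\Phi_{\rm II}$.

**Loop integrals.** Choose $a^+=0$ and write $\pi^j=k^j+\Pi^j$. Here $k$ is the transverse loop momentum, and $\Pi^j=p^j+a^j$ acts on the background fields. Then

$$
\Delta^{-1}=\Delta_0^{-1}-2k\cdot\Pi-\Pi^2+\{\eta,a^-\},\qquad \Delta_0^{-1}=2\eta p^--k^2-m^2+i0 .
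$$

Derivatives of the background in $x^+$ only enter at higher twist.

Let $\Delta_r$ and $f_r$ be the values of $\Delta_0$ and $f$ on a line with plus momentum $\eta_r$. Let $X_{rs}$ be the Fourier mode of a field $X$ with plus momentum $\eta_r-\eta_s$, so that

$$
F^j_{rs}=-i(\eta_r-\eta_s)a^j_{rs},\qquad G^{+-}_{rs}=-i(\eta_r-\eta_s)a^-_{rs}.
$$

We put $y=\eta_1-\eta_2$, $y_1=\eta_1-\eta_3$, and $y_2=\eta_3-\eta_2$.

We use the generalized step functions of Ref. [22],

$$
I_{1\dots n}[u]=\int_0^1\prod_r d\beta_r\;\delta\Big(1-\sum_r\beta_r\Big)\,\delta\Big(\sum_r\beta_r\eta_r\Big)\,u .
$$

Feynman parameters and the identity

$$
\int \frac{dp^-}{(2\eta p^--E^2+i0)^{n}}=\frac{(-1)^n\,i\pi\,\delta(\eta)}{(n-1)E^{2n-2}}
$$

give the convergent integrals

$$
\int\frac{dp^-d^2k}{(2\pi)^3}\Delta_1^2\Delta_2=-\frac{i\,I_{12}[\beta_1]}{8\pi m^2},\qquad
\int\frac{dp^-d^2k}{(2\pi)^3}k^jk^l\Delta_1^2\Delta_2\Delta_3=\frac{i\,\delta^{jl}I_{123}[\beta_1]}{16\pi m^2}. \tag{8}
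$$

In $\Phi_{\rm I}$, we need one insertion of $\Pi^2-\{\eta,a^-\}$ or two insertions of $2k\cdot\Pi$. In $\Phi_{\rm II}$, free propagators suffice. With $\bar f=\sum_r\beta_rf_r$, define

$$
w=2I_{123}[\bar f]-I_{12}[\bar f],\qquad w_0=I_{12}[(\beta_1-\beta_2)\bar f],\qquad v=I_{12}[\beta_1f_1-\beta_2f_2].
$$

At $\eta_3=\eta_1$, one has $w=w_0$. On the support of $I_{12}$, one has $\eta_1+\eta_2=-y(\beta_1-\beta_2)$. Equation (8) then yields

$$
\begin{aligned}
2\pi m\,\Phi_{\rm I}&=\int{\rm tr}\;F^l_{21}\big(w_0B_{12}+w\,a^j_{13}a^j_{32}\big),\\
2\pi m\,\Phi_{\rm II}&=-\int v\;{\rm tr}\big(F^l_{21}B_{12}+F^j_{21}[a^l,a^j]_{12}\big),
\end{aligned} \tag{9}
$$

where $B_{12}=[p^j,a^j]_{12}-ya^-_{12}$. The integral sign stands for $\int d\eta_1/(2\pi)$ and integration over the field modes.

In the second line, the term with $[p^j,a^l]F^j$ has been integrated by parts. The term with $[p^l,a^j]F^j$ is a total derivative, because $yv$ is symmetric under $1\leftrightarrow2$.

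**Equation of motion.** The coefficient of $B$ in the sum is

$$
w_0-v=-2(f_1-f_2)\,I_{12}[\beta_1\beta_2].
$$

We eliminate $B$ through the color current $J=D_\rho G^{\rho+}$, which obeys

$$
J_{12}=-yB_{12}-i[a^j,F^j]_{12},\qquad J=-g^2t^A\sum_q\bar q\gamma^+t^Aq . \tag{10}
$$

No two-gluon operator survives. Using $i[a^j,F^j]_{12}=(y_2-y_1)a^j_{13}a^j_{32}$ and relabeling the last trace in Eq. (9) cyclically, we obtain

$$
2\pi m\,\Phi^l=\int{\rm tr}\Big[\frac2y(f_1-f_2)I_{12}[\beta_1\beta_2]\,F^l_{21}J_{12}+i\kappa\,a^l_{21}a^j_{13}a^j_{32}\Big], \tag{11}
$$

$$
\kappa=2(y_2-y_1)(f_1-f_2)I_{12}[\beta_1\beta_2]+yw+V_{13}-V_{23}, \tag{12}
$$

where $V_{rs}=(\eta_r-\eta_s)I_{rs}[\beta_rf_r-\beta_sf_s]$.

**Kernels.** It remains to read off the coefficient of $f(x)$. For $\eta_r=x>0$, $u=\eta_r-\eta_s$, and $u'=\eta_r-\eta_t$, direct integration gives

$$
I_{rs}[\beta_r\beta_s]=\frac{\phi(u)}u,\qquad I_{rs}[\beta_r]=\frac{\phi(u)+\psi(u)}u,\qquad I_{rst}[\beta_r]=\frac{\psi(u)-\psi(u')}{2(u-u')}. \tag{13}
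$$

In the first term of Eq. (11), $f_1$ and $f_2$ supply the two signs of the gluon momentum, each with weight $2\phi(|y|)/y^2$. Since ${\rm tr}\,F^lJ=-2\pi\alpha_s\sum_q\bar q\gamma^+F^lq$, this gives the first term of Eq. (5).

In $\kappa$, the coefficient of $f_1$ is

$$
\frac{y_2-3y_1}{y}\phi(y)+\phi(y_1)+\frac{y_1}{y_2}\big[\psi(y)-\psi(y_1)\big].
$$

Since $\kappa$ is antisymmetric under $1\leftrightarrow2$, the coefficient of $f_2$ is minus this expression evaluated at $(-y_2,-y_1)$. The coefficient of $f_3$ is $\phi(-y_1)-\phi(y_2)$. The three add up to $R(y_1,y_2)-R(-y_2,-y_1)$. The relation

$$
i\,a^l_{21}a^j_{13}a^j_{32}=-\frac{F^l_{21}F^j_{13}F^j_{32}}{y\,y_1y_2}
$$

then gives the second term of Eq. (5). Charge conjugation, $a\to-a^T$, gives the rule for anticharm. This completes the derivation.

### 3.3 Moments and checks

Gauge invariance requires the numerator of the three-gluon kernel to vanish at $y_1=0$, $y_2=0$, and $y_1+y_2=0$. It does, as follows from Eq. (6) and $y\psi'(y)=2\phi(y)$. No pole prescription is needed.

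The local moments are $m_n=\int_0^1dx\,x^n[h_1^c-(-1)^nh_1^{\bar c}]$. In them, the step functions add up to unity, so that

$$
\phi\to\frac{y^{n+1}}{(n+2)(n+3)},\qquad \psi\to\frac{2y^{n+1}}{(n+1)(n+2)(n+3)}.
$$

For $n=0,1,2$, the function $R$ becomes $0$, $-y_1y_2/12$, and $-y_1y_2(9y_1+y_2)/60$, respectively. Hence

$$
m_0=0,\qquad m_1=-\frac{\alpha_sM}{12\pi m}\int_{-1}^1dy\,Q,\qquad m_2=\frac{M}{48\pi^2m}\int dy_1dy_2\,T. \tag{14}
$$

Each value can be checked without the light-cone gauge. The first agrees with the absence of a $1/m$ term in the one-loop tensor current [12].

For $f=\eta$, the first trace in Eq. (7) vanishes, because $\Delta\eta\Delta\propto[x^+,\Delta]$. In the second, we use

$$
\int\frac{d^4p}{(2\pi)^4}\,\frac{p^+}{(p^2-m^2)^2[(p-q)^2-m^2]}=-\frac{iq^+}{96\pi^2m^2}+O(q^3)
$$

and the Bianchi identity. This gives

$$
\Phi^l=\frac{{\rm tr}\,(D^+G^{l\rho})G_\rho{}^+}{12\pi^2m}=\frac{{\rm tr}\,F^lJ}{12\pi^2m}, \tag{15}
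$$

which reproduces $m_1$.

For $f=\eta^2$ and a constant Abelian field $F^j$, the proper-time propagator gives $\langle x|\eta^2\Delta^2|x\rangle=iF^jF^j/(96\pi^2m^2)$. Thus $\Phi^l=F^lF^jF^j/(24\pi^2m)$, which reproduces $m_2$.

## 4 Probing intrinsic charm transversity at RHIC and LHC

The integral of $Q$ is known from polarized deep-inelastic scattering. We normalize $d_2^q$ by $\int_0^1dx\,x^2(2g_1+3g_2)=\frac12\sum_qe_q^2d_2^q$. Then [23]

$$
\langle\bar q\gamma^+F^lq\rangle=-2M\tilde S^l\,d_2^q . \tag{16}
$$

Since conventions vary, we verify the sign and normalization. The massless Dirac equation gives

$$
\bar q\gamma^j\gamma_5\eta^2q=\tfrac12\,\bar q\gamma^+\big(\gamma_5\{\eta,\pi^j\}-\epsilon^{jl}F^l\big)q,\qquad \epsilon^{12}=1,
$$

up to a total derivative. The left-hand side has the matrix element $2MS^j\int_{-1}^1dx\,x^2g_T^q$, where $g_T=g_1+g_2$. The twist-two operator $\bar q(\gamma^j\gamma_5\eta^2+\gamma^+\gamma_5\{\eta,\pi^j\})q$ has the matrix element $2MS^j\int_{-1}^1dx\,x^2g_1^q$. Eliminating the anticommutator gives Eq. (16).

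Equations (14) and (16) yield a sum rule with no free parameter:

$$
\boxed{\;\int_0^1dx\,x\,\big[h_1^c(x)+h_1^{\bar c}(x)\big]=\frac{\alpha_s}{6\pi}\,\frac Mm\sum_{q=u,d,s}d_2^q\;} \tag{17}
$$

Its closest predecessor is the relation between the charm helicity and a twist-four matrix element at order $1/m^2$ [11].

Equation (17) also constrains how IC can be modeled. If IC is an incoherent addition to radiative charm, its spin density matrix is positive, so that $|h_1^c|\le c_{\rm IC}$, and likewise for anticharm. The second moments of the two sides scale as $1/m$ and $1/m^2$, up to logarithms. Unless $\sum_qd_2^q$ vanishes, every such description therefore fails at sufficiently large $m$. The leading IC effect is an interference with the radiative amplitude.

The remainder of this section consists of order-of-magnitude estimates.

The lattice results of Ref. [23] give $d_2^u+d_2^d\approx0.017$, with an error of about 100%. The E155 data [24] give about $0.04$. We take $m=1.5$ GeV and $\alpha_s(m)=0.35$, and neglect $d_2^s$ and the evolution of $d_2$. The two central values then correspond to $m_1\approx2\times10^{-4}$ and $5\times10^{-4}$.

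For comparison, consider the meson-cloud fluctuation $p\to\Lambda_c\bar D^0$ with a pseudoscalar vertex. Let the baryon have momentum fraction $\xi$ and transverse momentum $k$. The helicity-conserving amplitudes are proportional to $\pm(M_{\Lambda_c}-\xi M)$, and the helicity-flip amplitudes have modulus $k$ in the same normalization. The transverse polarization of the baryon is therefore

$$
-\frac{(M_{\Lambda_c}-\xi M)^2}{(M_{\Lambda_c}-\xi M)^2+k^2},
$$

which lies between $-1$ and $-1/2$ for $k<1.3$ GeV. In the heavy-quark limit, the charm quark carries this polarization and the anticharm quark has none. In the modest meson-cloud set of Ref. [5], the charm quark carries about 0.4% of the proton momentum, so that $m_1\approx-(2\text{–}4)\times10^{-3}$.

We now take $p_T=10$ GeV and central rapidity, as in Ref. [2]. The moment $m_1$ evolves as $\alpha_s^{12/25}$ and is reduced by a factor of about 0.7. Radiative charm carries a momentum fraction of roughly $(\alpha_s/6\pi)\langle x\rangle_g\ln(p_T^2/m^2)\approx0.02$.

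In Eq. (2), $\hat d=0.8$ at $90^\circ$, and the $\Lambda_c$ retains about half of the polarization [17]. Up to half of the events are initiated by charm from the polarized beam. Using the momentum-averaged polarization and averaging over $\Lambda_c$ and $\bar\Lambda_c$, we obtain the following pattern.

| Origin of charm | $m_1$ at $\mu=m$ | Indicative $D_{TT}$ |
|---|---|---|
| Radiative, any order | $0$ | $0$ |
| Heavy-quark expansion, central $d_2$ values | $+(2\text{–}5)\times10^{-4}$ | $+(0.1\text{–}0.3)\%$ |
| $\Lambda_c\bar D^0$ cloud | $-(2\text{–}4)\times10^{-3}$ | $-(1\text{–}2)\%$ |

The BHPS and sea-like parameterizations do not specify the charm spin, so a null measurement would not exclude them.

The measurement is demanding. With $N$ reconstructed baryons, analyzing power $\alpha$, and proton polarization $P_p$, the statistical error is $\sqrt{3/N}/(\alpha P_p)$. For $\alpha P_p=0.5$, errors of 1% and 0.1% require about $10^5$ and $10^7$ events, and we do not claim that existing samples suffice. At the per-mille level, the $O(\Lambda m/p_T^2)$ terms would also have to be calculated or separated by their $p_T$ dependence.

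The experimental techniques do exist. STAR has measured $D_{TT}$ for $\Lambda$ hyperons, LHCb has measured $\Lambda_c$ polarization in fixed-target mode, and a polarized LHC target has been proposed [25].

## 5 Conclusions

Unpolarized charm production reveals IC as a model-dependent excess over a radiative background. In the same framework, the transverse spin transfer to $\Lambda_c$ has no such background at any order. We calculated the distribution that it measures as a function of $x$, for charm and anticharm separately. It is the only leading-twist charm PDF with a term of order $1/m$, and its second moment is fixed by $d_2$.

Our calculation is at one loop and at leading power in $1/m$, and the corrections may be sizeable for charm. The unpolarized intrinsic PDF, of order $1/m^2$, is not determined here. Global fits of twist-three distributions have recently begun [26]. As they come to constrain both $Q$ and $T$, Eqs. (2) and (5) will convert them into predictions for charm hadroproduction with no IC parameter.
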